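\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator*{\CT}{CT}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\sv}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title[A multi-component AFLT identity]{The AFLT multi-component $q$-Baker--Forrester constant term identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

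\begin{abstract}
The AFLT $q$-Morris identity evaluates the constant term of the $q$-Morris product multiplied by two Macdonald polynomials. We extend it to the $q$-Baker--Forrester product with any number $p+1$ of components, of arbitrary sizes. The two polynomials become Macdonald polynomials with prescribed symmetry, and the constant term is an explicit product for every pair of labels. In an explicit range of labels the result is an identity for $2p+2$ ordinary Macdonald polynomials. Special cases include the recent two-component theorem of Huang, Jiang and Zhou, the multi-component $q$-Baker--Forrester identity, and an AFLT identity for nonsymmetric Macdonald polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $a,b,c$ be nonnegative integers, $t=q^c$, $x=(x_1,\dots,x_n)$ and
\[
F_0=\prod_{i=1}^n(1/x_i)_a(qx_i)_b\prod_{1\le i<j\le n}(x_i/x_j)_c(qx_j/x_i)_c .
\]
The constant term form of the $q$-Selberg integral is the $q$-Morris identity of Habsieger \cite{Hab} and Kadell \cite{Kad},
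\begin{equation}\label{Morris}
\CT_xF_0=B_0:=\prod_{i=0}^{n-1}\frac{(q)_{a+b+ic}(q)_{(i+1)c}}{(q)_{a+ic}(q)_{b+ic}(q)_c}.
\end{equation}
Alba, Fateev, Litvinov and Tarnopolskiy (AFLT) \cite{AFLT} inserted two Jack polynomials into the Selberg integral, and Albion, Rains and Warnaar \cite{ARW} found the analogue for Macdonald polynomials. Zhou \cite[Theorem 1.1]{Z1} gave a direct proof of its constant term version, which is a product formula for
\begin{equation}\label{AFLT}
\CT_xP_\lambda(x;q,t)\,P_\mu\Big(\Big[x_1+\dots+x_n+\frac{q^{-b-1}t-q^a}{1-t}\Big];q,t\Big)F_0 .
\end{equation}

Another extension of \eqref{Morris} changes the product $F_0$. Fix $p\ge0$ and positive integers $n_1,\dots,n_p$ with sum $m\le n$. Put $n_{p+1}=n-m$ and $m_l=n_1+\dots+n_l$, and call the intervals $I_l=\{m_{l-1}+1,\dots,m_l\}$ \emph{blocks}. Write $i\sim j$ if $i,j\in I_l$ for some $l\le p$. The $(p+1)$-component $q$-Baker--Forrester product is
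\[
F=\prod_{i=1}^n(1/x_i)_a(qx_i)_b\prod_{1\le i<j\le n}(x_i/x_j)_{c+\chi(i\sim j)}(qx_j/x_i)_{c+\chi(i\sim j)}.
\]
Let $\delta$ be the vector with entries $n_l-1,\dots,1,0$ on $I_l$ for $l\le p$, followed by zeros. Let $\delta^+$ be its decreasing rearrangement, and put $g_j=\delta^+_j+(n-j)c$. Then
\begin{equation}\label{BF}
\CT_xF=B:=\prod_{l=1}^p[n_l]_{qt}!\prod_{j=1}^n\frac{(q)_{a+b+g_j}(q)_{g_j+c}}{(q)_{a+g_j}(q)_{b+g_j}(q)_c}.
\end{equation}
This evaluation was conjectured by Baker and Forrester \cite{BF}, for general $p$ in the form of a recursion. It was proved by K\'arolyi, Nagy, Petrov and Volkov \cite{KNPV} for $p=1$ and by Zhou \cite{Z2} in general.

The two extensions have been combined when $p=1$. Xin and Zhou \cite{XZ} inserted a Macdonald polynomial and a complete symmetric function. Very recently, Huang, Jiang and Zhou \cite[Theorem 1.1]{HJZ} inserted three Macdonald polynomials, under restrictions recalled below. We combine them for every $p$. Our first statement uses only ordinary Macdonald polynomials.

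Put $q_l=qt^{l-1}$ for $l\le p+1$, $t_l=qt^l$ for $l\le p$, and $t_{p+1}=t$. Let $X_l=\sum_{i\in I_l}x_i$ and $X_l^*=\sum_{i\in I_l}x_i^{-1}$, write $X_{>l}=X_{l+1}+\dots+X_{p+1}$ and so on, and define the alphabets
\[
Z_l=X_l+\frac{q_l(1-t)}{1-t_l}X_{>l},\qquad Z_l^*=X_l^*+\frac{1-t}{1-t_l}X^*_{>l}.
\]
Let $\boldsymbol\lambda=(\lambda^{(1)},\dots,\lambda^{(p+1)})$ be partitions with $\ell(\lambda^{(l)})\le n_l$ for $l\le p$. Pad $\lambda^{(l)}$ to length $n_l$ for $l\le p$, concatenate, and add $\delta$ to obtain a vector $\boldsymbol\lambda+\delta$. We call $\boldsymbol\lambda$ \emph{separated} if
\begin{equation}\label{sep}
\ell(\lambda^{(l)})+(\boldsymbol\lambda+\delta)_i\le n_l\qquad\text{for all $l\le p$ and $i>m_l$}.
\end{equation}

\begin{thm}\label{thm1}
Let $\boldsymbol\lambda$ and $\boldsymbol\mu$ be separated, with $\ell(\lambda^{(p+1)})\le n_{p+1}$. Assume that $c\ge1$ or $\mu^{(p+1)}=0$. Then
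\begin{multline}\label{main1}
\CT_xF\prod_{l=1}^{p+1}P_{\lambda^{(l)}}\big([Z_l^*];q_l,t_l\big)\,
P_{\mu^{(l)}}\Big(\Big[Z_l+\frac{q^{-b-1}t_l-q^{a-1}q_l}{1-t_l}\Big];q_l,t_l\Big)\\
=B\prod_{l=1}^{p+1}\Gamma_l(\lambda^{(l)},\mu^{(l)}),
\end{multline}
where, with $\beta_l=t_l^{n_l-1}t^{n-m_l}$,
\begin{align*}
\Gamma_l(\lambda,\mu)={}&P_\lambda\Big(\Big[q^{b+1}\frac{1-t_l\beta_l}{1-t_l}\Big];q_l,t_l\Big)
P_\mu\Big(\Big[\frac{q^{-b-1}/\beta_l-q^{a-1}q_l}{1-t_l}\Big];q_l,t_l\Big)\\
&\times\prod_{j=1}^{n_l}\frac{(q^{-b}t_l^{1-j};q_l)_{\lambda_j-\mu_1}\,(q^{-b}q_l^{-\mu_j}t_l^{j-n_l};q_l)_{\mu_j}}
{(q^aq_l\beta_lt_l^{1-j};q_l)_{\lambda_j}\,(q^{-b}q_l^{-\mu_j}t_l^{j-1}/\beta_l;q_l)_{\mu_j}}\\
&\times\prod_{j=1}^{n_l}\prod_{k\ge1}(q^{-b}q_l^{\lambda_j-\mu_k}t_l^{k-j+1};q_l)_{\mu_k-\mu_{k+1}}.
\end{align*}
\end{thm}

For $p=1$ and $\mu^{(2)}=0$, the left-hand side is the constant term of \cite{HJZ}. It is evaluated there when $\ell(\lambda^{(1)}),\ell(\mu^{(1)})<m$ and one of the following holds: (i) $\lambda^{(2)}=0$; (ii) $\lambda^{(1)}=0$ and $\lambda^{(2)}_1\le m$; (iii) $|\lambda^{(1)}|+|\lambda^{(2)}|\le\min\{m,n-m\}$. Each of these implies our condition $\ell(\lambda^{(1)})+\lambda^{(2)}_1\le m$. So already for $p=1$, Theorem~\ref{thm1} enlarges the range and adds a fourth polynomial.

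The bound $n_l$ in \eqref{sep} cannot be replaced by $n_l+1$. Take $n=2$, $p=m=1$, $(a,b,c)=(0,1,1)$, $\lambda^{(2)}=(2)$ and the other partitions zero. The two sides of \eqref{main1} are then $-q^3$ and $-q^3(1-q)/(1-q^4)$. The condition disappears, however, when the products in \eqref{main1} are replaced by the following polynomials.

For $N\ge m$ variables we take $\{m+1,\dots,N\}$ as the last block. A vector $\eta\in\ZZ^N$ is \emph{admissible} if it decreases strictly on each of $I_1,\dots,I_p$ and weakly on the last block. Put
\[
V=\prod_{i<j,\ i\sim j}(x_i-x_j/t).
\]
For admissible $\eta$, let $R_\eta$ be the Laurent polynomial, symmetric in each block, for which $VR_\eta$ is the monic Macdonald polynomial with prescribed symmetry labelled by $\eta$ (see Proposition~\ref{prop-R}). The $R_\eta$ form a basis of the block-symmetric Laurent polynomials. Write $f^*(x;q,t)=f(x^{-1};q^{-1},t^{-1})$.

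Now regard $X_1,\dots,X_{p+1}$ as independent alphabets with sum $X$, and put $U_l=tX_{\ge l}-X_{>l}$. For $M\ge m$, define symmetric functions $Q_\gamma$ in these alphabets by
\begin{equation}\label{Psi}
\Psi(y_1,\dots,y_M):=\Exp\Big[\frac{1-t}{1-q}\sum_{j=1}^M\frac{X}{y_j}+\sum_{l=1}^p\sum_{j\in I_l}\frac{U_l}{y_j}\Big]
=\sum_\gamma Q_\gamma[X_1,\dots,X_{p+1}]\,R_\gamma^*(y),
\end{equation}
where $\gamma$ runs over the admissible vectors in $\NN^M$. For $p=0$ these are Macdonald's functions $Q_\gamma$. In general $Q_\gamma$ becomes a nonzero multiple of $R_\gamma$ when each $X_l$ is the sum of the variables in the $l$th block (Proposition~\ref{prop-lift}). The AFLT shift of $Q_\gamma$ is the polynomial
\begin{equation}\label{hat}
\widehat Q_\gamma(x)=Q_\gamma\Big[X_1-q^a,\ X_2-q^at,\ \dots,\ X_p-q^at^{p-1},\ X_{p+1}+\frac{q^{-b-1}t-q^at^p}{1-t}\Big],
\end{equation}
where again $X_l=\sum_{i\in I_l}x_i$. Finally, for an integer vector $\nu$ put
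\[
r_i(\nu)=\#\{j<i:\nu_j\ge\nu_i\}+\#\{j>i:\nu_j>\nu_i\},\qquad \sv\nu=\big(q^{-\nu_i}t^{r_i(\nu)}\big)_i .
\]
Our main result is the following.

\begin{thm}\label{thm2}
Let $\eta\in\ZZ^n$ and $\gamma\in\NN^M$ be admissible, where $M\ge m$ is arbitrary. Put $z=q^{-b}$, $r_j=r_j(\eta)$ and $\xi=q^{-b-1}t^{1-n}\sv\delta$. Then
\begin{equation}\label{main2}
\CT_xR_\eta^*\,\widehat Q_\gamma\,F
=B\,R_\eta^*(\xi)\,\widehat Q_\gamma(\xi)\prod_{j=1}^n\frac{(q)_{a+g_j}\,H_j}{(q)_{a+(n-1-r_j)c+\eta_j}\,(zt^{j-n})_{-\delta_j^+}},
\end{equation}
where
\begin{equation}\label{H}
H_j=(zt^{-r_j})_{\eta_j+\epsilon-\sigma_1}\prod_{k\ge1}\big(zq^{\eta_j+\epsilon-\rho_k}t^{k-r_j}\big)_{\rho_k-\sigma_{k+1}}.
\end{equation}
Here $\epsilon=1$, $\rho=(\gamma+1^{m_{l-1}})^+$ and $\sigma=(\gamma+1^{m_l})^+$ if $j\in I_l$ with $l\le p$, while $\epsilon=0$ and $\rho=\sigma=\gamma^+$ if $j>m$.
\end{thm}

The two values at $\xi$ are explicit products, by \eqref{evalR} and \eqref{evalQ} below. For $p=0$, $\eta=(-\lambda_n,\dots,-\lambda_1)$ and $\gamma=\mu$, the theorem is the evaluation of \eqref{AFLT}. The case $\eta=\gamma=\delta$ yields a new proof of \eqref{BF}. For $p=n=M$ we have $F=F_0$, and $R_\eta$ is the nonsymmetric Macdonald polynomial $E_\eta$. By \eqref{QE}, $\widehat Q_\gamma$ is then a multiple of $E_{(\gamma,0,0,\dots)}$ with $x_{n+1}+x_{n+2}+\cdots$ replaced by $(q^{-b-1}t-q^{a-1})/(1-t)$. This is an AFLT identity for two nonsymmetric Macdonald polynomials; its case $\gamma=0$ is due to Marshall \cite{Mar}. We do not treat the elliptic or $A_n$ extensions of the AFLT integral \cite{ARW,ARW2}.

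The proof does not use the Gessel--Xin method of \cite{Z1,HJZ}. It rests on an idea of Warnaar \cite{War}, developed in \cite{ARW}: evaluation symmetry turns a Cauchy identity into a discrete Selberg integral. The link between $F$ and prescribed symmetry goes back to Baker, Dunkl and Forrester \cite{BDF} and Baratta \cite{Bar}. There are four steps.

\begin{enumerate}
\item \textbf{Reduction to a functional.} Constant terms against $F$ are values of an explicit linear functional $\cL$, which depends rationally on $q^a$, $q^b$ and $t$.
\item \textbf{Two specializations of one kernel.} We specialize the nonsymmetric Cauchy kernel in $N$ variables in two mutually adjoint ways. One produces $\widehat Q_\gamma$, and the other produces the $H_j$.
\item \textbf{Evaluation symmetry.} Cherednik's symmetry relates the two specializations. This proves the identity for infinitely many values of one parameter, hence for all values.
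\item \textbf{Factorization.} For separated labels, $R_\eta$ and $Q_\gamma$ are products of ordinary Macdonald polynomials. This gives Theorem~\ref{thm1}.
\end{enumerate}

Sections~\ref{s-not} and \ref{s-E} collect notation and known results. Sections~\ref{s-R} and \ref{s-K} treat $R_\eta$ and $Q_\gamma$, and Section~\ref{s-fac} proves their factorization. The functional $\cL$ is introduced in Section~\ref{s-L}. Both theorems are proved in Section~\ref{s-proof}.

\section{Basic notation}\label{s-not}

In this section we fix notation. From now on $t$ is an indeterminate and $\FF=\mathbb Q(q,t)$, except that we put $t=q^c$ whenever a constant term against $F$ or $F_0$ is taken. Plethystic substitutions are made before this specialization.

Let $\NN=\{0,1,2,\dots\}$, and let $\chi(\cdot)$ be $1$ or $0$ according as its argument is true or false. For an integer vector $\nu$, $|\nu|$ is the sum of its entries and $\nu^+$ is its weakly decreasing rearrangement. Nonnegative vectors, such as $1^k=(1,\dots,1)$, are padded with zeros when necessary. The length of a partition $\lambda$ is $\ell(\lambda)$. For $k\in\ZZ$ put $(z)_k=(z;q)_k=(z;q)_\infty/(zq^k;q)_\infty$, so that $1/(q)_k=0$ for $k<0$. Further,
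\[
(z;q,t)_\lambda=\prod_{i\ge1}(zt^{1-i})_{\lambda_i},\qquad [k]_s!=\prod_{i=1}^k\frac{1-s^i}{1-s},\qquad W=\prod_{l=1}^p[n_l]_{1/t}! .
\]
Note that $W^*=t^{|\delta|}W$. We need the identity \cite[III, (1.4)]{Mac95}
\begin{equation}\label{symm}
\sum_{w\in\mathfrak S_k}w\Big(\prod_{1\le i<j\le k}\frac{1-sx_j/x_i}{1-x_j/x_i}\Big)=[k]_s! .
\end{equation}

Square brackets denote plethystic substitution, in which all variables and parameters are single letters. We write $\Exp[X]=\sum_{k\ge0}h_k[X]$. Thus $\Exp[X+Y]=\Exp[X]\Exp[Y]$, $\Exp[s]=1/(1-s)$ and $\Exp[s/(1-q)]=1/(s)_\infty$, as formal series.

The Macdonald polynomials satisfy $P_\lambda(q,t)=P_\lambda(q^{-1},t^{-1})$, and $P_\lambda([(1-z)/(1-t)];q,t)$ is a known product \cite[VI, (4.14), (6.17)]{Mac95}. For a letter $y$,
\begin{equation}\label{deg1}
\deg_yP_\lambda\Big(\Big[X-\frac{1-q}{1-t}y\Big];q,t\Big)\le\ell(\lambda).
\end{equation}
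Indeed, by \cite[VI, (7.9$'$), (7.15), (7.16)]{Mac95} the coefficient of $P_\mu[X]$ is $\pm Q_{\lambda'/\mu'}(y;t,q)$, which vanishes unless $\lambda/\mu$ is a vertical strip.

\section{Nonsymmetric Macdonald polynomials}\label{s-E}

In this section we state the known results on which the proofs depend.

We work with Laurent polynomials in $x_1,\dots,x_N$. Let $s_i$ interchange $x_i$ and $x_{i+1}$, let $\omega f=f(qx_N,x_1,\dots,x_{N-1})$, and put
\[
T_i=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(s_i-1),\qquad Y_i=t^{i-N}T_i\cdots T_{N-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1}.
\]
The $T_i$ satisfy the braid relations, and
\begin{equation}\label{Hecke}
(T_i-t)(T_i+1)=0,\quad T_ix_iT_i=tx_{i+1},\quad (T_if)^*=T_i^{-1}f^*,\quad(\omega f)^*=\omega f^*.
\end{equation}
The operators $T_i^{\pm1}$ commute with multiplication by $s_i$-invariant functions. They preserve the space of polynomials of degree at most $k$ in each variable.

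The cells of $\nu\in\NN^N$ are the pairs $s=(j,k)$ with $1\le k\le\nu_j$. Put $\arm(s)=\nu_j-k$,
\[
\leg(s)=\#\{i>j:k\le\nu_i\le\nu_j\}+\#\{i<j:k\le\nu_i+1\le\nu_j\},\qquad \leg(\nu)=\sum_s\leg(s),
\]
\[
d_\nu=\prod_s\big(1-q^{\arm(s)+1}t^{\leg(s)+1}\big),\qquad d'_\nu=\prod_s\big(1-q^{\arm(s)+1}t^{\leg(s)}\big).
\]
These do not change when zeros are appended to $\nu$.

The nonsymmetric Macdonald polynomials $E_\nu$, $\nu\in\ZZ^N$, have the following properties.

\smallskip\noindent
(E1) \emph{Definition} \cite[\S1]{MN}. We have $Y_iE_\nu=\sv\nu_i^{-1}E_\nu$. The difference $E_\nu-x^\nu$ is a combination of monomials $x^\zeta$ with $\zeta^+<\nu^+$, or with $\zeta^+=\nu^+$ and $\zeta<\nu$, in the dominance order. Its coefficients are regular at $t=q^c$.

\smallskip\noindent
(E2) \emph{Recursions and stability} \cite{Knop,Sahi}, \cite[(1.19)--(1.22)]{MN}. If $\nu_i=\nu_{i+1}$, then $T_iE_\nu=tE_\nu$. Otherwise $T_iE_\nu$ is a combination of $E_\nu$ and $E_{s_i\nu}$. The coefficient of $E_{s_i\nu}$ is nonzero, and equals $t$ if $\nu_i<\nu_{i+1}$. Moreover
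\[
x_N\omega E_\nu=q^{\nu_1}E_{\Phi\nu},\qquad\Phi\nu=(\nu_2,\dots,\nu_N,\nu_1+1),
\]
and $E_{\nu+1^N}=x_1\cdots x_NE_\nu$. For $\nu\in\NN^N$, setting $x_N=0$ in $E_\nu$ gives $E_{(\nu_1,\dots,\nu_{N-1})}$ if $\nu_N=0$, and $0$ otherwise.

\smallskip\noindent
(E3) \emph{Evaluation} \cite{Che,Mar}. At $\sv0=(1,t,\dots,t^{N-1})$ we have
\[
E_\nu(\sv0)=t^{\leg(\nu)}(qt^N;q,t)_{\nu^+}/d_\nu\qquad(\nu\in\NN^N).
\]
In particular $E_\nu(\sv0)$ is finite and nonzero at $t=q^c$, for all $\nu\in\ZZ^N$. We put $\cE_\nu=E_\nu/E_\nu(\sv0)$.

\smallskip\noindent
(E4) \emph{Evaluation symmetry} \cite{Che}, \cite[\S5.2]{Mac03}. The bilinear form defined by $\{f,\cE_\nu\}=f(\sv\nu)$ is symmetric, and $\{T_if,g\}=\{f,T_ig\}$. In particular $\cE_\nu(\sv\zeta)=\cE_\zeta(\sv\nu)$. Since $f^*(\sv\nu)=f(\sv\nu)^*$, also $\cE^*_\nu(\sv\zeta)=\cE^*_\zeta(\sv\nu)$.

\smallskip\noindent
(E5) \emph{Cauchy identity} \cite[Theorem A, Lemma 2.4]{MN}. We have
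\begin{equation}\label{K}
K(x;y):=\Exp\Big[\sum_{j=1}^N\frac1{y_j}\Big(\frac{1-t}{1-q}\sum_{i=1}^Nx_i+t\sum_{i\ge j}x_i-\sum_{i>j}x_i\Big)\Big]
=\sum_{\nu\in\NN^N}\frac{d_\nu}{d'_\nu}E_\nu(x)E_\nu^*(y).
\end{equation}
The operator $T_i$ has the same effect on $K$ whether it acts on $x$ or on $y$.

\section{Macdonald polynomials with prescribed symmetry}\label{s-R}

In this section we recall the construction of $R_\eta$ from \cite{BDF,Bar} and evaluate it at $\sv\delta$. The number of variables is $N\ge m$.

Let $G=\mathfrak S_{I_1}\times\dots\times\mathfrak S_{I_p}$ and define
\[
\cA=\frac1W\sum_{w\in G}(-t)^{-\ell(w)}T_w,\qquad \cS=\frac1{[N-m]_t!}\sum_{w\in\mathfrak S_{\{m+1,\dots,N\}}}T_w .
\]
These are commuting idempotents, and they are self-adjoint for $\{\cdot,\cdot\}$. They satisfy $T_i\cA=\cA T_i=-\cA$ if $i\sim i+1$, and $T_i\cS=\cS T_i=t\cS$ if $i>m$. Also \cite{Mar},
\begin{equation}\label{A}
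\cA=\frac{V}{W\prod_{i<j,\,i\sim j}(x_i-x_j)}\sum_{w\in G}\sgn(w)\,w .
\end{equation}
So the image of $\cA\cS$ consists of the products $VR$ with $R$ block-symmetric. By the \emph{orbit} of a vector we mean its orbit under permutations within the blocks. Let $\eta^-$ be the element of the orbit of $\eta$ that increases weakly on each block.

\begin{prop}\label{prop-R}
For admissible $\eta$ there is a unique block-symmetric $R_\eta$ such that $VR_\eta$ is a combination of the $E_\zeta$ with $\zeta$ in the orbit of $\eta$, in which $E_\eta$ has coefficient $1$. It is given by
\begin{equation}\label{R}
VR_\eta=(-1)^{|\delta|}W\kappa_\eta\,\cA\cS E_{\eta^-},\qquad
\kappa_\eta=\frac{[N-m]_{1/t}!}{\prod_k[\#\{i>m:\eta_i=k\}]_{1/t}!}.
\end{equation}
The $R_\eta$ with $\eta\in\NN^N$ form a basis of the block-symmetric polynomials, and $R_\delta=1$.
\end{prop}

\begin{proof}
By (E2), the span of the $E_\zeta$ over an orbit is stable under the $T_i$ inside the blocks, and is generated by any one $E_\zeta$. So its image under $\cA\cS$ has dimension at most one. The image is zero if an entry is repeated in one of $I_1,\dots,I_p$.

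Let $\eta$ be admissible. If $w$ is a shortest permutation taking $\eta^-$ to $w\eta^-$, then by (E2), $T_wE_{\eta^-}$ is $t^{\ell(w)}E_{w\eta^-}$ plus terms belonging to shorter permutations. The stabilizer of $\eta^-$ acts by $T_w\mapsto t^{\ell(w)}$. Hence $E_\eta$ has coefficient $(-1)^{|\delta|}/(W\kappa_\eta)$ in $\cA\cS E_{\eta^-}$. This proves existence, uniqueness, \eqref{R} and the basis property. Finally, $R_\delta$ is a polynomial of degree $0$, and $x^\delta$ has coefficient $1$ in both $V$ and $VR_\delta$.
\end{proof}

\begin{lem}\label{lem-eval}
Let $\theta=\prod_{i<j,\,i\sim j}q^{-\delta^-_j}t^{r_i(\delta^-)-1}$, a monomial independent of $N$. If $R$ is a $G$-invariant Laurent polynomial, then
\begin{equation}\label{VV}
\{V,VR\}=W\theta\,(qt^N;q,t)_{\delta^+}R(\sv\delta).
\end{equation}
In particular,
\begin{equation}\label{evalR}
R_\eta(\sv\delta)=\frac{(-1)^{|\delta|}\kappa_\eta\,E_{\eta^-}(\sv0)\,V(\sv{\eta^-})}{\theta\,(qt^N;q,t)_{\delta^+}}.
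\end{equation}
\end{lem}

\begin{proof}
Write $\nu=\delta^-$. By \eqref{R} we have $V=(-1)^{|\delta|}W\cA E_\nu$. Since $\sv\nu$ is a $G$-permutation of $\sv\delta$, (E4) gives
\[
\{V,VR\}=(-1)^{|\delta|}WE_\nu(\sv0)V(\sv\nu)R(\sv\delta).
\]
The pairs $i<j$ with $i\sim j$ correspond bijectively to the cells $s=(j,\nu_i+1)$ of $\nu$,  and $\arm(s)+1=\nu_j-\nu_i$. Both $\leg(s)$ and $r_i(\nu)-r_j(\nu)$ count the indices $h$ such that $\nu_i<\nu_h<\nu_j$, or $\nu_h=\nu_j$ and $h>j$, or $\nu_h=\nu_i$ and $h\le i$. Here we use that no $h$ with $i<h<j$ has $\nu_h=\nu_i$. Therefore
\[
t^{\leg(s)}\big(\sv\nu_i-\sv\nu_j/t\big)=-q^{-\nu_j}t^{r_i(\nu)-1}\big(1-q^{\arm(s)+1}t^{\leg(s)+1}\big).
\]
Taking the product over all cells and using (E3) gives \eqref{VV}. Pairing \eqref{R} with $V=\cA\cS V$ then gives \eqref{evalR}.
\end{proof}

\section{Two specializations of the Cauchy kernel}\label{s-K}

In this section we obtain $\Psi$, together with the shift \eqref{hat}, from the kernel \eqref{K}.

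Let $u,v$ be letters and $k\ge m$. For a symmetric function $f$ in $X_1,\dots,X_{p+1}$, let $f^{[k,u]}$ be the result of the substitution
\[
X_l\mapsto\sum_{i\in I_l}x_i-uvt^{l-1}\quad(l\le p),\qquad X_{p+1}\mapsto\sum_{i=m+1}^kx_i+u\frac{t^k-vt^p}{1-t}.
\]
We call $f^{[k,0]}$ the \emph{restriction} of $f$ to $k$ variables. Compared with the restriction, the substitution adds
\begin{equation}\label{shifts}
u\frac{t^k-vt^{l-1}}{1-t}\ \text{ to }X_{\ge l},\qquad -ut^k\ \text{ to }U_l .
\end{equation}
From now on $\widehat Q_\gamma=Q_\gamma^{[n,u]}$ and $\xi=u\sv\delta$, with $\delta$ of length $n$. This agrees with the introduction when $u=q^{-b-1}t^{1-n}$ and $uv=q^a$. By \eqref{shifts}, the coefficients of $\Psi^{[n,u]}$ are polynomials in $t$. Since $\widehat Q_\gamma$ is the coefficient of $E_\gamma^*(y)$ in $V^*(y)\Psi^{[n,u]}$, it is regular at $t=q^c$, also for $c=0$.

\begin{lem}\label{lem-anti}
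Let $\Omega=\prod_{i<j,\,i\sim j}(1-tx_i/y_j)(1-x_j/y_i)$. Then $\cA_x\cA_y\Omega=V(x)V^*(y)/W$.
\end{lem}

\begin{proof}
It suffices to treat one block, of size $r$. The ordinary antisymmetrization of $\Omega$ in both $x$ and $y$ has degree at most $r-1$ in each $x_i$ and each $y_i^{-1}$. So it equals $C\prod_{i<j}(x_i-x_j)(y_i^{-1}-y_j^{-1})$ for a constant $C$. Put $y=x$. The factors $1-x_j/y_i$ kill every term in which $x$ and $y$ are permuted differently, and \eqref{symm} gives $C=[r]_t!=t^{\binom r2}W$. Now use \eqref{A} and $V^*(y)=V(y)\prod_{i<j}(-t/(y_iy_j))$.
\end{proof}

Let $K(x;y_1,\dots,y_k)$ denote \eqref{K} with $y_j^{-1}=0$ for $j>k$. The case $u=0$ of the next result is closely related to the Cauchy identity of Concha and Lapointe \cite{CL}.

\begin{prop}\label{prop-K}
Let $n,M\ge m$, $N\ge n+M-m$ and $v=qt^N$. There is a product $\tau$ of operators $tT_j^{-1}$ with $j>m$ such that, if $\tau^\dagger$ is the product in reverse order and all operators act on $x$,
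\begin{align}
\cA\tau K(x;y_1,\dots,y_M)\big|_{x_i=ut^{i-1}\ (i>n)}&=\frac{V(x)V^*(y)}W\,\Psi(y_1,\dots,y_M)^{[n,u]},\label{K1}\\
\cA\tau^\dagger K(x;y_1,\dots,y_n)\big|_{x_i=ut^{i-1}\ (i>M)}&=\frac{V(x)V^*(y)}W\,\Psi(y_1,\dots,y_n)^{[M,u]}.\label{K2}
\end{align}
\end{prop}

\begin{proof}
Call position $j$ vacant if $y_j^{-1}=0$. For a polynomial $g$ in $y^{-1}$, the definition of $T_j$ shows that $tT_j^{-1}g=(T_j-t+1)g$ agrees with $s_jg$ at $y_{j+1}^{-1}=0$. By (E5), applying $tT_j^{-1}$ to the $x$-variables of $K$ therefore moves a $y$-variable from position $j$ to a vacant position $j+1$.

Let $\tau$ be a sequence of such moves that shifts each of $y_{m+1},\dots,y_M$ by $n-m$ places to the right. Reading the moves backwards, with vacant and occupied positions interchanged, we see that $\tau^\dagger$ shifts each of $y_{m+1},\dots,y_n$ by $M-m$ places. Hence \eqref{K2} is \eqref{K1} with $n$ and $M$ interchanged.

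In $\tau K$ the variables $y_{m+1},\dots,y_M$ occupy positions greater than $n$. Put $x_i=ut^{i-1}$ for $i>n$. The alphabet $t\sum_{i\ge j}x_i-\sum_{i>j}x_i$ in \eqref{K} becomes $ut^N$ for $j>n$. For $j\in I_l$ with $l\le p$ it becomes
\[
ut^N+U_l^{[n,u]}-t\sum_{i\in I_l,\,i<j}x_i-\sum_{i\in I_l,\,i>j}x_i .
\]
Moreover, since $v=qt^N$,
\[
\frac{1-t}{1-q}\sum_{i=1}^Nx_i+ut^N=\frac{1-t}{1-q}X^{[n,u]}.
\]
Thus $\tau K$ specializes to $\Omega\,\Psi^{[n,u]}$. The factor $\Psi^{[n,u]}$ is $G$-invariant in $x$ and in $y$. The operator $\tau$ commutes with $\cA_x$, and $\cA_xK=\cA_x\cA_yK$ by (E5). Lemma~\ref{lem-anti} now gives \eqref{K1}.
\end{proof}

\begin{cor}\label{cor-Q}
Let $\gamma\in\NN^M$ be admissible. For $N$, $v$ and $\tau$ as in Proposition~\ref{prop-K},
\begin{equation}\label{QE}
V\widehat Q_\gamma=W\frac{d_\gamma}{d'_\gamma}\,(\cA\tau E_\gamma)(x_1,\dots,x_n,ut^n,\dots,ut^{N-1}).
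\end{equation}
For arbitrary $v$,
\begin{equation}\label{evalQ}
\widehat Q_\gamma(\xi)=u^{|\gamma|-|\delta|}\,\frac{t^{\leg(\gamma)}V(\sv\gamma)}{\theta\,d'_\gamma}\,\frac{(v;q,t)_{\gamma^+}}{(v;q,t)_{\delta^+}}.
\end{equation}
\end{cor}

\begin{proof}
Comparing coefficients of $E_\gamma^*(y)$ in \eqref{K1} gives \eqref{QE}. Since $\tau^\dagger\cA V=V$, we have $\{V,\cA\tau E_\gamma\}=E_\gamma(\sv0)V(\sv\gamma)$. Apply \eqref{VV} to $R=\cA\tau E_\gamma/V$, and note that
\begin{equation}\label{pad}
\sv{(\nu,0^{N-n})}=(\sv\nu,t^n,\dots,t^{N-1})\qquad(\nu\in\NN^n).
\end{equation}
With (E3) and homogeneity, this proves \eqref{evalQ} for $v=qt^N$. Both sides are rational in $v$, and $N$ may be arbitrarily large.
\end{proof}

Since $X_{>l}=tX_{\ge l}-U_l$, we may use $X,U_1,\dots,U_p$ as independent alphabets in place of the $X_l$. Let $\cN$ be the span of the products $f[X]\prod_{l\le p}s_{\alpha^{(l)}}[U_l]$, where $f$ is any symmetric function and the Schur functions satisfy $\ell(\alpha^{(l)})\le n_l$.

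\begin{prop}\label{prop-lift}
An element of $\cN$ is determined by its restrictions. We have $Q_\gamma\in\cN$, and $Q_\gamma^{[k,0]}=C_\gamma R_\gamma(x_1,\dots,x_k)$ for all $k\ge M$, with $C_\gamma\in\FF\setminus\{0\}$ independent of $k$.
\end{prop}

\begin{proof}
Restrict to arbitrarily many variables, so that $x_1,\dots,x_m$ and the power sums of $X$ are algebraically independent. We have $U_l=X_l+(1-t)X_{<l}+(t-1)X$. Order terms lexicographically by their degrees in the blocks $I_p,\dots,I_1$. The leading part of $\prod_ls_{\alpha^{(l)}}[U_l]$ is then $\prod_ls_{\alpha^{(l)}}[X_l]$. For $\ell(\alpha^{(l)})\le n_l$ these products are linearly independent over the symmetric functions in $X$. This proves the first claim.

The Cauchy identity for Schur functions, applied to \eqref{Psi}, shows that $Q_\gamma\in\cN$. Take $u=0$ and $n=k$ in \eqref{QE}. By (E2), $VQ_\gamma^{[k,0]}$ is a combination of the $E_\zeta$ with $\zeta$ in the orbit of $\gamma$. So it is a multiple of $VR_\gamma$. The multiplier is the coefficient of $E_\gamma$, which is independent of $k$ by stability. It is nonzero by the first claim, since $Q_\gamma\ne0$ by \eqref{evalQ}.
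\end{proof}

\section{Factorization for separated labels}\label{s-fac}

In this section we express $R_\gamma$ and $Q_\gamma$ through ordinary Macdonald polynomials. Write $V_r(x_1,\dots,x_r)=\prod_{i<j}(x_i-x_j/t)$ and $\delta_{(r)}=(r-1,\dots,1,0)$. We start from two known cases \cite{Mar}, \cite[\S\S5.7, 5.8]{Mac03}:
\begin{equation}\label{Weyl}
R_\lambda=P_\lambda(x;q,t)\ \text{ if $p=0$},\qquad R_{\lambda+\delta}=P_\lambda(x;q,qt)\ \text{ if $p=1$ and $N=m$}.
\end{equation}

\begin{lem}\label{lem-T}
Let $\phi(y)$ be a polynomial of degree at most $r$ whose coefficients are symmetric in $x_1,\dots,x_{r+1}$. Then
\[
T_1^{-1}\cdots T_r^{-1}\big(V_r(x_1,\dots,x_r)\phi(x_{r+1})\big)=t^{-r}V_r(x_2,\dots,x_{r+1})\phi(tx_1).
\]
\end{lem}

\begin{proof}
It suffices to treat $\phi(y)=y^k$ with $0\le k\le r$. Put $D_\pm=T_1^{\pm1}\cdots T_r^{\pm1}$. The braid relations give $T_{i+1}D_\pm=D_\pm T_i$ for $i<r$. So $T_2,\dots,T_r$ act as $-1$ on $D_\pm(V_rx_{r+1}^k)$, and by \eqref{A} this polynomial is divisible by $V_r(x_2,\dots,x_{r+1})$. If $k<r$, it has degree less than $r$ in each variable, so the quotient is a multiple of $x_1^k$. By \eqref{Hecke} we have $D_-x_{r+1}=t^{-r}x_1D_+$, which covers $k=r$ for $D_-$. Hence there are constants $C_k$ with
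\[
D_-(V_rx_{r+1}^k)=C_kV_r(x_2,\dots,x_{r+1})x_1^k\qquad(0\le k\le r).
\]
Now write $D_-$ as a sum of permutations with rational coefficients. The only permutation occurring that sends $x_{r+1}$ to $x_1$ is $s_1\cdots s_r$, and its coefficient is $t^{-r}\prod_{i=2}^{r+1}(tx_1-x_i)/(x_1-x_i)$. Apply $D_-$ to $V_r\prod_{i=2}^{r+1}(x_{r+1}-w_i)$, with new parameters $w_i$, and afterwards put $w_i=x_i$. Only this permutation contributes, so
\[
\sum_{k=0}^r(-1)^{r-k}C_k\,e_{r-k}(x_2,\dots,x_{r+1})x_1^k=t^{-r}\prod_{i=2}^{r+1}(tx_1-x_i).
\]
Therefore $C_k=t^{k-r}$.
\end{proof}

\begin{prop}\label{prop-fac}
Let $1\le r\le N$, let $\lambda$ be a partition with $\ell(\lambda)\le r$, and let $\nu\in\NN^{N-r}$ have all entries at most $r-\ell(\lambda)$. Put
\[
f=V_r(x_1,\dots,x_r)\,P_\lambda\Big(\Big[\sum_{i\le r}x_i+\frac{q(1-t)}{1-qt}\sum_{i>r}x_i\Big];q,qt\Big),\qquad E'_\nu=E_\nu(x_{r+1},\dots,x_N;qt,t).
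\]
Then $fE'_\nu$ is a linear combination of the $E_{(\alpha,\nu)}$ with $\alpha^+=\lambda+\delta_{(r)}$.
\end{prop}

\begin{proof}
By \eqref{Weyl} we may assume $r<N$. Let $g(x_{r+1},\dots,x_N)$ be a polynomial of degree at most $r-\ell(\lambda)$ in each variable. By \eqref{deg1}, Lemma~\ref{lem-T} applies to
\[
\phi(y)=P_\lambda\Big(\Big[\sum_{i\le r+1}x_i+\frac{q(1-t)}{1-qt}\sum_{i>r+1}x_i-\frac{1-q}{1-qt}y\Big];q,qt\Big)\,g(y,x_{r+2},\dots,x_N),
\]
and $V_r\phi(x_{r+1})=fg$. In $\phi(tx_1)$ the letter $x_1$ has plethystic coefficient $(1-t)/(1-qt)$. Applying $\omega$, we obtain
\begin{equation}\label{inter}
\omega T_1^{-1}\cdots T_r^{-1}(fg)=t^{-r}f\cdot g(qtx_N,x_{r+1},\dots,x_{N-1}).
\end{equation}
The $T_i$ with $i>r$ commute with $f$. So for $j>r$ we have $Y_j(fg)=t^{-r}fY'_{j-r}g$, where the $Y'_i$ are the operators $Y_i$ for the variables $x_{r+1},\dots,x_N$ and parameters $(qt,t)$. Thus $fE'_\nu$ is an eigenfunction of $Y_{r+1},\dots,Y_N$. Comparing the powers of $q$ in the eigenvalues shows that it involves only polynomials $E_{(\alpha,\nu)}$ with $\alpha\in\NN^r$.

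It remains to show that only rearrangements of $(\lambda+\delta_{(r)},\nu)$ occur. For $\nu=0$, put $x_{r+1}=\dots=x_N=0$ and use stability and \eqref{Weyl}. Every allowed $\nu$ is reached from $0$ by the $s_i$ and $\Phi$, passing through allowed vectors only. By (E2), the claim passes from $\nu$ to $s_i\nu$.

Suppose the claim holds for $\nu$ and that $\Phi\nu$ is allowed. By \eqref{inter} and (E2), $fE'_{\Phi\nu}$ is a multiple of $x_N\omega T_1^{-1}\cdots T_r^{-1}(fE'_\nu)$. So it is a combination of $E_{\Phi\zeta}$, where $\zeta$ is a rearrangement of $(\lambda+\delta_{(r)},\nu)$. By the first paragraph, the last entry $\zeta_1+1$ of each $\Phi\zeta$ that occurs equals $\nu_1+1$. Hence $\Phi\zeta$ is a rearrangement of $(\lambda+\delta_{(r)},\Phi\nu)$.
\end{proof}

Take $\nu=0$, $r=\ell(\lambda)\ge1$ and $N$ arbitrarily large. By (E1), the degree of $f$ in $x_N$ is at most $\lambda_1+r-1$. Hence
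\begin{equation}\label{deg2}
\deg_yP_\lambda\Big(\Big[X+\frac{1-t}{1-qt}y\Big];q,qt\Big)\le\lambda_1+\ell(\lambda)-1\qquad(\lambda\ne0).
\end{equation}

\begin{thm}\label{thm-fac}
Let $\boldsymbol\mu$ be separated, $\gamma=\boldsymbol\mu+\delta$, and $P_{\boldsymbol\mu}=\prod_{l=1}^{p+1}P_{\mu^{(l)}}([Z_l];q_l,t_l)$. Then $R_\gamma$ is a nonzero multiple of the restriction of $P_{\boldsymbol\mu}$, and $Q_\gamma$ is a nonzero multiple of $P_{\boldsymbol\mu}$.
\end{thm}

For $p=1$, the statement about $R_\gamma$ was known in cases (i), (ii) and (iii) of the introduction, by \cite{HJZ}, \cite{BDF} and \cite{BLM} respectively. Similar products with more factors are studied in \cite{GL}.

\begin{proof}
For the first claim we use induction on $p$, starting from \eqref{Weyl}. Deleting the first block and replacing $q$ by $qt$ turns $P_{\boldsymbol\mu}$ into the product of its factors with $l\ge2$. By \eqref{sep}, Proposition~\ref{prop-fac} with $r=n_1$ applies to every $\nu$ in the orbit of $(\gamma_i)_{i>n_1}$. So $V$ times the restriction of $P_{\boldsymbol\mu}$ is a nonzero combination of the $E_\zeta$ with $\zeta$ in the orbit of $\gamma$. The claim follows from Proposition~\ref{prop-R}.

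By Proposition~\ref{prop-lift}, the second claim follows once we show $P_{\boldsymbol\mu}\in\cN$. The polynomial $s_\alpha[U-y]$ has degree $\ell(\alpha)$ in $y$, with leading coefficient $\pm s_{\alpha-1^{\ell(\alpha)}}[U]$. For fixed $\ell(\alpha)$ these coefficients are linearly independent. So it suffices to show, for each $l\le p$, that the substitution $U_l\mapsto U_l-y$ makes $P_{\boldsymbol\mu}$ a polynomial of degree at most $n_l$ in $y$.

This substitution fixes $X_{\ge k}$ for $k\le l$, and adds $t^{k-l-1}y$ to $X_{\ge k}$ for $k>l$. We have $Z_{p+1}=X_{p+1}$ and
\begin{equation}\label{ZU}
Z_k=\frac{1-t}{1-t_k}X_{\ge k}+\frac{1-q_k}{1-t_k}U_k\qquad(k\le p).
\end{equation}
By \eqref{deg1} and \eqref{deg2}, the degree in $y$ is therefore at most $\ell(\mu^{(l)})+b_l$, where
\[
b_l=\mu_1^{(p+1)}+\sum_{l<k\le p,\ \mu^{(k)}\ne0}\big(\mu_1^{(k)}+\ell(\mu^{(k)})-1\big).
\]
Let $k_l=\max_{i>m_l}\gamma_i$. By \eqref{sep}, it is enough to prove $b_l\le k_l$. We have $b_p=k_p$. Assume $b_l\le k_l$. If $\mu^{(l)}=0$, then $b_{l-1}=b_l\le k_{l-1}$. Otherwise \eqref{sep} gives $b_{l-1}\le\mu_1^{(l)}+n_l-1\le k_{l-1}$. This completes the downward induction.
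\end{proof}

We also need the values of the $Z_l$ at $\sv\gamma$. Put $\pi_l=t^{n-1}/\beta_l$, so that $\pi_l=t^{m_{l-1}}q_l^{1-n_l}$ for $l\le p$ and $\pi_{p+1}=t^m$.

\begin{lem}\label{lem-Z}
Let $\boldsymbol\mu$ be separated and $\gamma=\boldsymbol\mu+\delta\in\NN^N$. At $x=\sv\gamma$, the restriction of $Z_l$ equals
\[
\pi_lD_l+\frac{\pi_l-t_lt^{N-1}}{1-t_l},\qquad\text{where}\quad D_l=\sum_{i\ge1}\big(q_l^{-\mu_i^{(l)}}-1\big)t_l^{i-1}.
\]
\end{lem}

\begin{proof}
This is clear for $p=0$. Let $p\ge1$, $\ell=\ell(\mu^{(1)})$ and $k=n_1-\ell$. The first $\ell$ entries of $\gamma$ exceed $k$, the rest of the first block is $k-1,\dots,0$, and all later entries are at most $k$. Let $c_d$ be the number of entries that are at least $d$.

The first $\ell$ entries contribute $q^{1-n_1}\sum_{i\le\ell}q^{-\mu_i^{(1)}}(qt)^{i-1}$ to $Z_1$. The entries equal to $k$, and those equal to $d<k$, contribute respectively
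\[
\frac{q^{1-k}(t^\ell-t^{c_k})}{1-qt}\qquad\text{and}\qquad\frac{q^{-d}t^{c_{d+1}}-q^{1-d}t^{c_d}}{1-qt}.
\]
These telescope to $(q^{1-k}t^\ell-qt^N)/(1-qt)$, which gives the formula for $Z_1$.

For $d\le k$, exactly $n_1-d$ entries of the first block are at least $d$. So the coordinates of $\sv\gamma$ after the first block are $t^{n_1}$ times those of $\sv{(\gamma_i)_{i>n_1}}$, computed with $qt$ in place of $q$. The formulas for $l\ge2$ follow by induction on $p$.
\end{proof}

\section{Reduction to a linear functional}\label{s-L}

In this section we describe constant terms against $F$ by a functional that depends rationally on its parameters.

Let $z,v$ be indeterminates and $u=zt^{1-n}/q$. Define an $\FF(z,v)$-linear functional on Laurent polynomials in $x_1,\dots,x_n$ by
\begin{equation}\label{L}
\cL(\cE_\zeta^*)=u^{-|\zeta|}\prod_{j=1}^n\frac{(zt^{-r_j(\zeta)})_{\zeta_j}}{(zvt^{-r_j(\zeta)})_{\zeta_j}}\qquad(\zeta\in\ZZ^n).
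\end{equation}
These values remain finite under the specialization
\begin{equation}\label{spec}
t=q^c,\qquad z=q^{-b},\qquad v=q^{a+b+1}t^{n-1},
\end{equation}
which gives $u=q^{-b-1}t^{1-n}$ and $uv=q^a$. The next lemma is essentially Marshall's identity \cite[\S4]{Mar}. We include a short proof in our normalization.

\begin{lem}\label{lem-Kadell}
Under \eqref{spec}, $\CT_xfF_0=B_0\,\cL(f)$ for every Laurent polynomial $f$.
\end{lem}

\begin{proof}
Write $L(f)=\CT_xfF_0$. The product $F_0$ is $(x_i-tx_{i+1})/(x_i-x_{i+1})$ times an $s_i$-invariant function. So $(T_if-tf)F_0$ is antisymmetric under $s_i$, and $L(T_if)=tL(f)$. A direct calculation gives $\omega\big((q^a-x_1)F_0\big)=(1-q^{b+1}x_n)F_0$. Since $\omega$ preserves constant terms,
\begin{equation}\label{loop}
L\big((q^a-x_1)f\big)=L\big((1-q^{b+1}x_n)\,\omega f\big).
\end{equation}

Write $f\equiv g$ if $f-g$ lies in the sum of the images of the $T_i-t$. Then $f(\sv0)=g(\sv0)$, and $L(f^*)=L(g^*)$ by \eqref{Hecke}. Put $\bar\zeta=\sv\zeta_1^{-1}$. From (E1), (E2) and $x_1Y_1=T_1^{-1}\cdots T_{n-1}^{-1}x_n\omega$, we get
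\[
\cE_{s_i\zeta}\equiv\cE_\zeta,\qquad\omega\cE_\zeta\equiv\bar\zeta\cE_\zeta,\qquad x_1\cE_\zeta\equiv\cE_{\Phi\zeta},\qquad x_n\omega\cE_\zeta=t^{n-1}\bar\zeta\,\cE_{\Phi\zeta},
\]
where the constants are found by evaluating at $\sv0$. Thus $L(\cE_\zeta^*)$ depends only on $\zeta^+$, and \eqref{loop} with $f=\cE_\zeta^*/x_1$ gives
\[
(1-zv\bar\zeta)\,L(\cE^*_{\Phi\zeta})=u^{-1}(1-z\bar\zeta)\,L(\cE^*_\zeta).
\]
Here $1-zv\bar\zeta\ne0$ if $\zeta_1\ge0$, and $1-z\bar\zeta\ne0$ if $\zeta_1<0$. So these relations determine $L$ from $L(1)=B_0$. The values \eqref{L} satisfy the same relations, because $\Phi$ permutes the numbers $r_j(\zeta)$ cyclically.
\end{proof}

\begin{cor}\label{cor-L}
If $f$ is a $G$-invariant Laurent polynomial, then under \eqref{spec}
\[
\CT_xfF=\frac{B_0}{W}\prod_{l=1}^p[n_l]_{qt}!\cdot\cL(VV^*f).
\]
\end{cor}

\begin{proof}
All products below are over $i<j$ with $i\sim j$. The Laurent polynomial $F_1=F_0\prod(1-tx_i/x_j)(1-x_j/x_i)$ is $G$-invariant, and
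\[
F=F_1\prod\frac{1-qtx_j/x_i}{1-x_j/x_i},\qquad VV^*F_0=F_1\prod\frac{1-t^{-1}x_j/x_i}{1-x_j/x_i}.
\]
Multiply both by $f$ and average over $G$, which preserves constant terms. The result follows from \eqref{symm} and Lemma~\ref{lem-Kadell}.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{s-proof}

In this section we first evaluate $\cL(VV^*R^*_\eta\widehat Q_\gamma)$ for indeterminate $t,z,v$, and then specialize.

\subsection{The identity for generic parameters}

Let $\eta\in\ZZ^n$ and $\gamma\in\NN^M$ be admissible. Let $\Theta_{\eta,\gamma}$ be the value of $\Psi(y_1,\dots,y_n)^{[M,z]}$ at $x=z\sv\gamma$ and $y=\sv\eta$. It is a power series in $z$, as is
\[
\Pi=\prod_{j=1}^n\frac{(zvt^{1-j})_\infty}{(zt^{1-j})_\infty}.
\]

\begin{lem}\label{lem-Theta}
In the notation of \eqref{H}, we have $\rho_k\ge\sigma_{k+1}$ for all $k$, and
\[
\frac{\Theta_{\eta,\gamma}}\Pi=\prod_{j=1}^n\frac{H_j}{(zvt^{-r_j})_{\eta_j}}.
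\]
\end{lem}

\begin{proof}
The numbers $r_i(\gamma)$ rank equal entries from left to right. So for any $h$, the entry $\gamma_i+\chi(i\le h)$ stands in position $r_i(\gamma)+1$ of $(\gamma+1^h)^+$.

The inequality is clear for $j>m$. Let $j\in I_l$ with $l\le p$, and let $i'$ and $i$ be the indices in positions $k$ and $k+1$. If $i\notin I_l$, then $\sigma_{k+1}=\rho_{k+1}\le\rho_k$. If $i\in I_l$, then either $\gamma_{i'}>\gamma_i$, or $\gamma_{i'}=\gamma_i$ and $i'$ lies in an earlier block. In both cases $\rho_k\ge\gamma_i+1=\sigma_{k+1}$.

By \eqref{Psi} and \eqref{shifts}, the coefficient of $1/y_j$ inside $\Exp$ is
\begin{multline*}
\frac z{1-q}\Big(\sum_{k=1}^M\big(q^{\epsilon-\sigma_k}t^{k-1}-q^{\epsilon-\rho_k}t^k\big)+q^\epsilon t^M-v\Big)\\
=\frac z{1-q}\Big(q^{\epsilon-\sigma_1}-v-\sum_{k\ge1}q^{\epsilon-\rho_k}t^k\big(1-q^{\rho_k-\sigma_{k+1}}\big)\Big).
\end{multline*}
Put $1/y_j=q^{\eta_j}t^{-r_j}$, apply $\Exp$, and divide by $(zvt^{-r_j})_\infty/(zt^{-r_j})_\infty$. This gives the $j$th factor. The divisors multiply to $\Pi$, since the $r_j$ are a permutation of $0,\dots,n-1$.
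\end{proof}

\begin{prop}\label{prop-gen}
In $\FF(z,v)$ we have
\begin{equation}\label{gen}
\cL\big(VV^*R_\eta^*\widehat Q_\gamma\big)=W^*z^{|\delta|}\,(v;q,t)_{\delta^+}\,(qt^n;q,t)^*_{\delta^+}\,R_\eta^*(\xi)\,\widehat Q_\gamma(\xi)\,\frac{\Theta_{\eta,\gamma}}\Pi .
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem-Theta}, both sides are rational in $z$ and $v$. So it suffices to treat $v=qt^N$ for all large $N$. By (E5) and stability,
\begin{equation}\label{Kn}
K(x_1,\dots,x_N;y_1,\dots,y_n)=\sum_{\nu\in\NN^n}w_\nu\,\cE_\nu(x_1,\dots,x_N)\,\cE_\nu^*(y_1,\dots,y_n)
\end{equation}
for some $w_\nu\in\FF$. For a Laurent polynomial $f$ in $n$ variables over $\FF[z^{\pm1}]$, define
\[
J(f)=\sum_{\nu\in\NN^n}w_\nu z^{|\nu|}f(u\sv\nu)\in\FF(\!(z)\!).
\]
Let $\zeta\in\ZZ^n$, and put $x=z\sv0$ and $y=\sv\zeta$ in \eqref{Kn}. By (E4) and \eqref{K},
\[
u^{|\zeta|}J(\cE_\zeta^*)=\Exp\Big[\frac{z(1-v)}{1-q}\sum_{j=1}^n\sv\zeta_j^{-1}\Big]=u^{|\zeta|}\,\Pi\,\cL(\cE_\zeta^*).
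\]
Hence $J=\Pi\cL$.

Next apply $\cA\tau^\dagger$ to the $x$-variables in \eqref{Kn}, and put $x=z\sv\gamma$ and $y=\sv\zeta$, where $\zeta$ is in the orbit of $\eta$. The coordinates $x_i$ with $i>M$ are $zt^{i-1}$, so \eqref{K2} applies with $z$ in place of $u$. Since $\Psi$ is block-symmetric in $y$, the left-hand side becomes
\[
z^{|\delta|}V(\sv\gamma)V^*(\sv\zeta)\,\Theta_{\eta,\gamma}/W .
\]
On the right-hand side, (E4), \eqref{pad} and \eqref{QE} give
\[
(\cA\tau^\dagger\cE_\nu)(\sv\gamma)=(\cA\tau\cE_\gamma)(\sv\nu,t^n,\dots,t^{N-1})
=\frac{d'_\gamma\,(V\widehat Q_\gamma)(u\sv\nu)}{W\,d_\gamma E_\gamma(\sv0)\,u^{|\gamma|}},
\]
and $\cE^*_\nu(\sv\zeta)=u^{|\eta|}\cE^*_\zeta(u\sv\nu)$. Using (E3) and \eqref{evalQ}, we conclude that
\[
J\big(V\widehat Q_\gamma\,\cE_\zeta^*\big)=z^{|\delta|}u^{|\delta|-|\eta|}\,\theta\,(v;q,t)_{\delta^+}\,\widehat Q_\gamma(\xi)\,\Theta_{\eta,\gamma}\,\{V,\cE_\zeta\}^*,
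\]
where the form is taken in $n$ variables. By linearity we may replace $\cE_\zeta$ by $VR_\eta$. Since $\theta^*=\theta^{-1}$, \eqref{VV} gives
\[
u^{|\delta|-|\eta|}\,\theta\,\{V,VR_\eta\}^*=W^*(qt^n;q,t)^*_{\delta^+}R_\eta^*(\xi),
\]
and \eqref{gen} follows.
\end{proof}

\subsection{The general identity}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The polynomials $R_\eta^*$ and $\widehat Q_\gamma$ are regular at \eqref{spec}. So are the $H_j$, because $\rho_k\ge\sigma_{k+1}$. We may therefore specialize \eqref{gen} and apply Corollary~\ref{cor-L} and Lemma~\ref{lem-Theta}. Comparing factors for each cell of $\delta^+$ shows that
\[
\frac{W^*}Wz^{|\delta|}(qt^n;q,t)^*_{\delta^+}=\prod_{j=1}^n\frac{(qt^{n-j+1})_{\delta_j^+}}{(qt^{n-j}/z)_{\delta_j^+}\,(zt^{j-n})_{-\delta_j^+}}.
\]
Write $i=n-j$ in \eqref{Morris}. The factors $(vt^{1-j})_{\delta^+_j}$, $(qt^{n-j+1})_{\delta^+_j}$ and $(qt^{n-j}/z)_{\delta^+_j}$ extend $(q)_{a+b+ic}$, $(q)_{(i+1)c}$ and $(q)_{b+ic}$ to $(q)_{a+b+g_j}$, $(q)_{g_j+c}$ and $(q)_{b+g_j}$ respectively. Finally,
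\[
(q)_{a+(n-1-r_j)c}\,(zvt^{-r_j})_{\eta_j}=(q)_{a+(n-1-r_j)c+\eta_j}.
\]
Collecting these factors gives \eqref{main2}, with $B$ the product in \eqref{BF}.
\end{proof}

We have not used the equality $\CT_xF=B$, and we now deduce it. Take $\eta=\gamma=\delta$, so that $R_\eta=Q_\gamma=1$. The numbers $(n-1-r_j)c+\delta_j$ are a permutation of the $g_j$. So \eqref{main2} shows that $B^{-1}\CT_xF$ is a rational function of $z=q^{-b}$, independent of $a$, with value $1$ at $z=0$.

Regard the last block as $n-m$ blocks of size one, which changes neither $F$ nor $B$. The substitution $x_i\mapsto1/(qx_{n+1-i})$ interchanges $a$ and $b$ and reverses the order of the blocks. Neither the constant term nor $B$ is affected. So the ratio is independent of $b$ as well, and hence equals $1$. This proves \eqref{BF}.

\subsection{Separated labels}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\eta=\boldsymbol\lambda+\delta$ and $\gamma=\boldsymbol\mu+\delta$. Since $\boldsymbol\lambda$ is separated, so is the zero tuple. Divide \eqref{gen} by its case $\eta=\gamma=\delta$ and use Theorem~\ref{thm-fac}. The constant multipliers cancel, and we obtain
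\begin{equation}\label{ratio}
\cL\big(VV^*P^*_{\boldsymbol\lambda}P_{\boldsymbol\mu}^{[n,u]}\big)=\cL(VV^*)\,P^*_{\boldsymbol\lambda}(\xi)\,P_{\boldsymbol\mu}^{[n,u]}(\xi)\,\frac{\Theta_{\eta,\gamma}}{\Theta_{\delta,\delta}},
\end{equation}
where $P^*_{\boldsymbol\lambda}=\prod_lP_{\lambda^{(l)}}([Z_l^*];q_l,t_l)$. By \eqref{shifts} and \eqref{ZU}, for all $l\le p+1$,
\begin{equation}\label{Zhat}
Z_l^{[k,u]}=Z_l^{[k,0]}+u\frac{t_lt^{k-1}-vt^{l-1}}{1-t_l}.
\end{equation}
For $k=n$, under \eqref{spec}, this is the alphabet in \eqref{main1}. By Lemma~\ref{lem-Z}, at $x=\xi$ we have
\[
Z_l^*=\frac qz\cdot\frac{1-t_l\beta_l}{1-t_l},\qquad Z_l^{[n,u]}=\frac{z/(q\beta_l)-uvt^{l-1}}{1-t_l}.
\]
These give the first line of $\Gamma_l$.

It remains to factor $\Theta_{\eta,\gamma}$. Form $X_l^*$ and $Z_l^*$ from the variables $y$. Using \eqref{ZU} and comparing the coefficients of $X_l^*$ and $X^*_{>l}$, we find for $l\le p$ that
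\[
\frac{1-t}{1-q_l}X_{\ge l}X^*_{\ge l}+U_lX_l^*=\frac{1-t_l}{1-q_l}Z_lZ_l^*+\frac{1-t}{1-q_{l+1}}X_{>l}X^*_{>l}.
\]
Summing over $l$ gives
\[
\Psi=\prod_{l=1}^{p+1}\Exp\Big[\frac{1-t_l}{1-q_l}Z_lZ_l^*\Big].
\]
Fix $l$, and write $\lambda=\lambda^{(l)}$ and $\mu=\mu^{(l)}$. By Lemma~\ref{lem-Z} and \eqref{Zhat}, the $l$th factor of $\Theta_{\eta,\gamma}$ is
\[
\Exp\Big[\frac z{1-q_l}\Big(1+(1-t_l)D_l-\frac{vt^{l-1}}{\pi_l}\Big)\Big(\sum_{j=1}^{n_l}q_l^{\lambda_j}t_l^{1-j}+\frac{1/\beta_l-t_l^{1-n_l}}{1-t_l}\Big)\Big],
\]
and $1+(1-t_l)D_l=q_l^{-\mu_1}-\sum_{k\ge1}t_l^k(q_l^{-\mu_k}-q_l^{-\mu_{k+1}})$. Divide this factor by its value at $\lambda=\mu=0$. The $j$th summand in the second bracket contributes
\[
\frac{(zt_l^{1-j};q_l)_{\lambda_j-\mu_1}}{(zvt^{l-1}t_l^{1-j}/\pi_l;q_l)_{\lambda_j}}\prod_{k\ge1}(zq_l^{\lambda_j-\mu_k}t_l^{k-j+1};q_l)_{\mu_k-\mu_{k+1}}.
\]
The last summand contributes
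\[
\Exp\Big[\frac{z(1/\beta_l-t_l^{1-n_l})}{1-q_l}D_l\Big]=\prod_{j=1}^{n_l}\frac{(zq_l^{-\mu_j}t_l^{j-n_l};q_l)_{\mu_j}}{(zq_l^{-\mu_j}t_l^{j-1}/\beta_l;q_l)_{\mu_j}}.
\]
Here we used $\ell(\mu)\le n_l$ if $l\le p$; for $l=p+1$ both sides equal $1$.

Under \eqref{spec} we have $zvt^{l-1}/\pi_l=q^aq_l\beta_l$, and no denominator vanishes. So these contributions give the remaining factors of $\Gamma_l$. The assumption that $c\ge1$ or $\mu^{(p+1)}=0$ makes the polynomials in \eqref{ratio} regular at \eqref{spec}. Applying Corollary~\ref{cor-L} to both sides of \eqref{ratio}, and using \eqref{BF}, we arrive at \eqref{main1}.
\end{proof}

\end{document}
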